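\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\sect}[1]{\vskip+0.4cm {\bf #1}\nopagebreak\vskip+0.3cm\nopagebreak}
\newcommand{\stat}[2]{\vskip+0.3cm {\bf #1}\, {\it #2}\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{LARGE}
\centerline{On the order of topological mixing}
\centerline{for interval exchanges}
\end{LARGE}
\vskip+1cm

For every $k\ge 2$ we construct a uniquely ergodic interval exchange transformation which is topologically mixing of order $k$ but not of order $k+1$. We also prove that for $k\ge 3$ such transformations are exceptional, both in measure and in category.

\sect{1. Topological mixing and its order.}

A map $T$ of a topological space is called {\it topologically $k$-mixing} if for any non-empty open sets $U_1,...,U_k$ there exists $N$ such that
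$$
T^{-p_1}U_1\cap T^{-p_2}U_2\cap ... \cap T^{-p_k}U_k\neq\varnothing
$$
whenever $p_{t+1}-p_t\ge N$ for $1\le t<k$. For $k=2$ this is the usual topological mixing. Clearly $(k+1)$-mixing implies $k$-mixing. We call the supremum of the admissible $k$ the {\it order} of $T$.

The corresponding question for measure-preserving maps, whether mixing implies mixing of all orders, is Rokhlin's problem. A positive solution was recently announced in \cite{O}. In topological dynamics the order may be finite. Examples which are 2-mixing and not 3-mixing were found by Dekking and Keane \cite{DK} and by Goodman and Marcus \cite{GM} (in \cite{GM} the numbering is shifted by one).

\sect{2. Interval exchange transformations.}

Let $\lambda=(\lambda_1,...,\lambda_d)$ be a positive vector with sum 1 and let $\pi$ be a permutation of $d$ symbols. Cut $[0,1)$ into half-open intervals of lengths $\lambda_1,...,\lambda_d$ and rearrange them by translations according to $\pi$. The resulting map $T_{\pi,\lambda}$ is an {\it interval exchange transformation}. The permutation is {\it irreducible} if it preserves none of the sets $\{1,...,l\}$ with $l<d$.

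Katok \cite{Ka} proved that an interval exchange is never mixing in the sense of measure. On the other hand, by a theorem of Avila and Forni \cite{AF}, almost every exchange with an irreducible permutation which is not a rotation is weakly mixing. Boshernitzan and Chaika \cite{BC} showed that an exchange of three intervals is never topologically mixing. Boshernitzan asked whether topologically mixing interval exchanges exist at all, and the answer was given by Chaika \cite{Ch}.

\stat{Proposition 1 {\rm (Chaika)}.}{There exists a topologically 2-mixing exchange of four intervals. Every interval exchange transformation has finite order.}

Later Chaika and Fickenscher \cite{CF} proved that topological 2-mixing holds for a residual set of $\lambda$ in every non-degenerate Rauzy class with $d\ge4$.

The two halves of Proposition 1 leave open which orders actually occur. As far as we know, it was not known whether the order of an interval exchange can exceed 2, or whether it is bounded by an absolute constant. We settle this problem below.

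\sect{3. Main results.}

Our main theorem says that finiteness is the only restriction on the order.

\stat{Theorem 1.}{For every integer $k\ge2$ there exists an exchange $T$ of at most $32k^6$ intervals such that

$\bullet$\, $T$ is minimal and uniquely ergodic;

$\bullet$\, $T$ is topologically $k$-mixing;

$\bullet$\, $T$ is not topologically $(k+1)$-mixing.}

All three properties are proved in terms of the words of a symbolic coding of $T$. So we obtain at the same time a statement about homeomorphisms, which extends the examples of \cite{DK,GM} to all orders.

\stat{Corollary 1.}{For every $k\ge2$ there exists a minimal uniquely ergodic subshift of linear word complexity whose order is exactly $k$.}

Let us describe the idea. At every scale an orbit of $T$ consists of long periodic pieces, and the periods are pairwise coprime. Points which lie in pieces with different periods can be controlled independently, by the Chinese remainder theorem. For two points and two periods this mechanism is due to Chaika \cite{Ch}, see also \cite{CF}. With more points a new difficulty appears: two of them may lie in the same piece at a distance divisible by its period. We use about $4k^3$ periods at once and make the pieces so short that one distance is divisible by only about a $\frac{1}{k-1}$ part of the periods. Then it turns out that $k+1$ points can be placed so that the difficulty occurs everywhere, and $k$ points cannot. The transformation is constructed in Sections 6--8, and Theorem 1 is proved in Sections 9 and 10.

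Our second result shows that for $k\ge3$ these examples cannot be obtained by a genericity argument in the space of interval exchanges.

\stat{Theorem 2.}{Let $\pi$ be an irreducible permutation. Then for a residual set of $\lambda$ of full Lebesgue measure the map $T=T_{\pi,\lambda}$ is not topologically 3-mixing. More precisely, for any open intervals $U,U'$ with disjoint closures in $(0,1)$ there are infinitely many $n>0$ with
$$
U\cap T^{-n}U'\cap T^{-2n}U=\varnothing .
$$}

We prove Theorem 2 in Section 11. Together with the theorem from \cite{CF} it gives

\stat{Corollary 2.}{In every non-degenerate Rauzy class with $d\ge4$, a residual set of interval exchanges has order exactly $2$.}

\sect{4. On the number of intervals.}

Let $\kappa(d)$ be the largest order of an exchange of at most $d$ intervals. The argument of \cite{Ch} bounds the order by a quadratic function of $d$, and Theorem 1 shows that this bound cannot be replaced by one of less than power growth:
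$$
d^{1/6}\ll\kappa(d)\ll d^2 .
$$
We did not try to optimize the exponent $1/6$. We do not know the true growth of $\kappa(d)$, or the least $d$ with $\kappa(d)\ge3$.

\sect{5. Some notation.}

In Sections 5--10 the integer $k\ge2$ is fixed. We put
$$
K=4k^2,\quad r=(k-1)(K-1),\quad m=r-(k-1)=(k-1)(K-2),
$$
$$
\eta=\frac1{8kr},\qquad \theta=\frac{k+1}{K},
$$
and denote by $Q$ the product of all primes not exceeding $2r^2$. By $\|p\|_h$ we denote the distance from $p$ to the nearest multiple of $h$.

Consider the set
$$
V=\{(i,j)\in(\mathbb Z/r\mathbb Z)^2:\ i-j\notin\{0,1,...,k-2\}\}.
$$
Its points with a given $i$ form the {\it row} $i$, and its points with a given $j$ form the {\it column} $j$. From every $v\in V$ we draw an edge $a_v$ to the cyclically next point of its row and an edge $b_v$ to the cyclically next point of its column. So every row and every column becomes a directed cycle of length $m$. Along an edge one coordinate is constant and the other increases by $1$ or by $k$. As $k-1$ divides $r$, in both cases it increases by 1 modulo $k-1$.

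By {\it $\nu$-cycles} we mean the rows if $\nu$ is even and the columns if $\nu$ is odd. Let $\mathcal N_\nu(j)$ be the set of indices of the $\nu$-cycles which meet the $(\nu+1)$-cycle with index $j$. These $r$ sets are the complements of the $r$ blocks of $k-1$ consecutive residues. We need two of their properties.

\vskip+0.2cm
\noindent
({\bf a}) For $j\ne j'$ the sets $\mathcal N_\nu(j)\cap\mathcal N_\nu(j')$, $\mathcal N_\nu(j)\setminus\mathcal N_\nu(j')$ and $\mathcal N_\nu(j')\setminus\mathcal N_\nu(j)$ are non-empty.

\vskip+0.2cm
\noindent
({\bf b}) Among the indicator vectors of any $b$ of the sets $\mathcal N_\nu(j)$ there are at least $b-k$ linearly independent ones.
\vskip+0.2cm

The first property is clear. For the second, note that the indicator vectors form a circulant matrix. The absolute values of its eigenvalues are $m$ and $|1+\zeta+...+\zeta^{k-2}|$, where $\zeta^r=1$, $\zeta\neq1$. At most $k-2$ of them vanish.

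For a finite set $X\subset\mathbb Z$ let $D(X)$ be the product of the differences between its consecutive elements. We say that $X$ is {\it $H$-resonant} with a positive integer $h$ if there exist distinct $x,x'\in X$ and an integer $c$ with $|c|\le H^\theta$ such that $x-x'-c$ is a non-zero multiple of $h$.

\sect{6. Main arithmetic lemma.}

\stat{Lemma 1.}{Let $H$ be an integer which is large enough in terms of $k$, and put $H'=2rH^K$. Let $h_i,g_j$ $(i,j\in\mathbb Z/r\mathbb Z)$ be positive integers which do not exceed $H$ and are coprime to $Q$. Suppose that the $h_i$ are pairwise coprime. Then for each $\nu$ there exist integers $n_i$ with
\begin{equation}\label{n}
H^K\le n_ih_i\le(1+\eta)H^K
\end{equation}
such that the numbers
$$
h_j'=g_j+\sum_{i\in\mathcal N_\nu(j)}n_ih_i
$$
have the following properties:

{\rm({\bf i})} they do not exceed $H'$, are coprime to $Q$ and are pairwise coprime;

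{\rm({\bf ii})} if $a$ is an integer, $0\le a\le kK$, and $X$ is a set of at most $k$ integers with $D(X)\le (H')^a$, then $X$ is $H'$-resonant with $h_j'$ for at most
$$
\frac{aK}{K-k-2}+k
$$
indices $j$.}

Proof. We choose the $n_i$ independently and uniformly among the multiples of $Q$ satisfying (\ref{n}). Below $o(1)$ refers to $H\to\infty$ and is uniform in $h_i,g_j$. Each $n_i$ has at least
$$
R=\frac{\eta H^{K-1}}{2Q}=(H')^{1-1/K+o(1)}
$$
possible values. For every choice we have $h_j'\le H'$ and $h_j'\equiv g_j\pmod Q$.

Fix $j\ne j'$ and a prime $p$ with $2r^2<p\le H'$. Take one index from each of the three sets in ({\bf a}). The prime $p$ divides at most one of the $h_i$, so for two of these indices, say $i$ and $i'$, it does not divide $h_ih_{i'}$. When the other variables are fixed, the congruences $h_j'\equiv h'_{j'}\equiv0\pmod p$ form a system in $n_i/Q$, $n_{i'}/Q$ with determinant $\pm Q^2h_ih_{i'}$. So they hold with probability at most $(1/p+1/R)^2$. Hence ({\bf i}) fails with probability at most
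$$
\frac{r^2}{2}\sum_{2r^2<p\le H'}\left(\frac2{p^2}+\frac2{R^2}\right)\le\frac12+o(1).
$$

Now fix $a$, and let $b$ be the least integer greater than the bound in ({\bf ii}). If $b>r$ there is nothing to prove. Up to translation there are at most $(H')^{a+o(1)}$ sets $X$ to consider. For each of them there are $O((H')^\theta)$ numbers $x-x'-c$, and these numbers are bounded by a fixed power of $H'$. By the standard bound for the divisor function, $X$ is $H'$-resonant with at most $(H')^{\theta+o(1)}$ positive integers.

By ({\bf b}), among any $b$ of the $h_j'$, regarded as affine functions of the $n_i$, there are $b-k$ with independent linear parts. They take prescribed values with probability at most $R^{-(b-k)}$, as one sees by fixing all the variables outside a non-zero minor. So the probability that some $X$ is $H'$-resonant with $b$ of the $h_j'$ is at most
$$
2^r\,(H')^{a+o(1)}\left(\frac{(H')^{\theta+o(1)}}{R}\right)^{b-k}
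=(H')^{\,a-(b-k)\frac{K-k-2}{K}+o(1)}.
$$
This tends to zero by the choice of $b$. There are only $kK+1$ values of $a$, so ({\bf i}) and ({\bf ii}) hold together with positive probability.$\Box$

\vskip+0.3cm
We apply this lemma repeatedly. Take $r$ distinct primes $P_i>2r^2$ and put $h_{-1,i}=h_{0,i}=P_i$. Let $H_0\ge\max P_i$ be a sufficiently large integer and put
$$
L_\nu=H_\nu^K,\qquad H_{\nu+1}=2rL_\nu .
$$
Lemma 1 gives integers $n_{\nu,i}\ge2$ and $h_{\nu+1,j}$, for $\nu=0,1,2,...\,$, such that
\begin{equation}\label{rec}
L_\nu\le n_{\nu,i}h_{\nu,i}\le(1+\eta)L_\nu,\qquad
h_{\nu+1,j}=h_{\nu-1,j}+\sum_{i\in\mathcal N_\nu(j)}n_{\nu,i}h_{\nu,i}.
\end{equation}
For every $\nu\ge1$ the numbers $h_{\nu,i}$ satisfy ({\bf i}) and ({\bf ii}) with $H'=H_\nu$.

\sect{7. Construction of the transformation.}

We realize the recurrence (\ref{rec}) by an interval exchange. Geometrically we twist alternately along two systems of curves, as in Penner's construction \cite{Pe}. Exchanges of a similar bipartite form are used in \cite{DU}. No results from these papers are needed.

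Let $x=(x_i)$ and $y=(y_j)$ be positive vectors in $\mathbb R^r$. To every vertex $v=(i,j)$ we attach its own copy $\Delta_v$ of the interval $[0,x_i+y_j)$. Let $(i,j')$ and $(i',j)$ be the ends of the edges $a_v$ and $b_v$. For $s\in\Delta_v$ put
$$
S_{x,y}(s)=
\begin{cases}
s+y_{j'}\in\Delta_{(i,j')},& \text{if } 0\le s<x_i,\cr
s-x_i\in\Delta_{(i',j)},& \text{if } x_i\le s<x_i+y_j.
\end{cases}
$$
In the first case we say that the point moves along $a_v$, and in the second along $b_v$. The incoming edges of $\Delta_{(i,j)}$ cover $[0,y_j)$ and $[y_j,y_j+x_i)$. So $S_{x,y}$ is an exchange of $2rm$ intervals, one for each edge.

\stat{Lemma 2.}{Let $Y_i=\sum_{j:(i,j)\in V}y_j$ and suppose that $x_i=x_i'+n_iY_i$, where $x_i'>0$ and the $n_i$ are positive integers. Then the first return map of $S_{x,y}$ to the union of the intervals $[n_iY_i,x_i+y_j)\subset\Delta_{(i,j)}$ becomes $S_{x',y}$ when these intervals are translated to the origin. The return path which corresponds to $a_v$ is $a_v$. The return path which corresponds to $b_v$ is $b_v$ followed by $n_{i'}$ turns around the row $i'$ in which $b_v$ ends.

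The same holds with rows and columns interchanged, where now $y_j=y_j'+n_j\sum_{i:(i,j)\in V}x_i$ and one returns to the intervals $[0,x_i+y_j')$.}

Proof. A point $s\in[n_iY_i,x_i)$ stays in the row $i$ and its coordinate increases, so it returns at once. A point $s\in[x_i,x_i+y_j)$ arrives at $(i',j)$ with coordinate $s-x_i<y_j$. After $n_{i'}$ turns around the row $i'$ its coordinate would be $s-x_i+n_{i'}Y_{i'}$. The last of these steps adds $y_j$, so all the previous coordinates are less than $n_{i'}Y_{i'}<x_{i'}$. Hence the point really makes these turns, and it returns exactly at their end. In the translated coordinates we get the two formulas for $S_{x',y}$. The case of columns is symmetric.$\Box$

\vskip+0.3cm
Write the relation of Lemma 2 for the $\nu$-cycles and the numbers $n_{\nu,i}$ in the form $(x^{(\nu)},y^{(\nu)})=M_\nu(x^{(\nu+1)},y^{(\nu+1)})$. The matrices $M_\nu$ are non-negative and invertible, with ones on the diagonal. By ({\bf a}), any product of four consecutive ones is positive. By compactness the nested cones $M_0\cdots M_\nu\mathbb R_{\ge0}^{2r}$ have a common non-zero point $(x^{(0)},y^{(0)})$. It determines non-negative non-zero vectors $(x^{(\nu)},y^{(\nu)})$ for all $\nu$, and so all of them are positive. Put $S_\nu=S_{x^{(\nu)},y^{(\nu)}}$. Then $S_{\nu+1}$ is a first return map of $S_\nu$.

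In the row $i$ and in the column $i$ we mark one edge each and give it the height $P_i-m+1$. All the other edges get the height 1. We define $T$ as the tower over $S_0$ with these heights. That is, over the interval of an edge we put as many floors as its height, $T$ sends every floor to the next one, and it sends the last floor to the base according to $S_0$. If the additional floors over a marked edge are laid side by side in their natural order, they add only two intervals of continuity. So after rescaling $T$ is an exchange of at most
$$
2rm+4r\le 2r(r+1)\le32k^6
$$
intervals.

\sect{8. Periodic words.}

We take the floors as letters. The {\it itinerary} of a point is the two-sided sequence of the floors visited by its orbit. A finite word is {\it admissible} if it is a factor (a block of consecutive letters) of some itinerary.

The map $S_\nu$ is a first return map of $T$. For an edge $e$ let $\omega_\nu(e)$ be the word read by the points of the corresponding interval of $S_\nu$ until they return. We extend $\omega_\nu$ to paths by concatenation. By Lemma 2,
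\begin{equation}\label{om}
\omega_{\nu+1}(e)=
\begin{cases}
\omega_\nu(e),&\text{if $e$ lies on a $\nu$-cycle},\cr
\omega_\nu(e)\,\omega_\nu(C)^{n_{\nu,i}},&\text{otherwise},
\end{cases}
\end{equation}
where $C$ is the $\nu$-cycle through the end of $e$, read from this vertex, and $i$ is its index.

Let $u_{\nu,i}$ be the two-sided periodic word obtained by applying $\omega_\nu$ to the $\nu$-cycle with index $i$ repeated infinitely often. By (\ref{om}), (\ref{rec}) and the choice of the heights, one turn has length $h_{\nu,i}$.

\stat{Lemma 3.}{Let $\nu\ge1$.

{\rm({\bf A})} One turn of $u_{\nu+1,j}$ is a concatenation of $m$ pieces, one for each $i\in\mathcal N_\nu(j)$. The piece with index $i$ is a factor of $u_{\nu,i}$, and its length lies between $L_\nu$ and $(1+2\eta)L_\nu$.

{\rm({\bf B})} Every itinerary is a concatenation of finite pieces of length at least $L_\nu$, each of which is a factor of some $u_{\nu,i}$. The indices $i,i'$ of two consecutive pieces satisfy $i'\equiv i+1\pmod{k-1}$.}

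Proof. Let $e$ and $C$ be as in the second line of (\ref{om}), and let $e'$ be the last edge of $C$. The edge $e$ lies on a $(\nu-1)$-cycle, the edge $e'$ does not, and they end at the same vertex. So by (\ref{om}) at the previous step, $\omega_\nu(e')$ ends with $\omega_{\nu-1}(e)=\omega_\nu(e)$. Thus $\omega_\nu(e)$ is a suffix of $\omega_\nu(C)$. In particular its length is at most $H_\nu\le\eta L_\nu$, and $\omega_{\nu+1}(e)$ is a factor of $u_{\nu,i}$. Applying this to the $m$ edges of a $(\nu+1)$-cycle we get ({\bf A}).

The word $\omega_{\nu+1}(e)$ remains a factor of $u_{\nu,i}$ if we append the words of any number of further edges along $C$. An itinerary is the image under $\omega_{\nu+1}$ of the path followed by an orbit of $S_{\nu+1}$. Such a path cannot stay on one cycle for an infinite time, because every turn shifts the coordinate by the same non-zero amount. We cut the path before every edge which does not lie on a $\nu$-cycle. Such an edge increases the index of the $\nu$-cycle by 1 modulo $k-1$, and ({\bf B}) follows.$\Box$

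\stat{Lemma 4.}{The map $T$ is minimal and uniquely ergodic. Every admissible word occurs in all sufficiently long admissible words. Every non-empty open set contains the cylinder of an admissible word, that is, the set of all points whose forward itinerary begins with this word.}

Proof. By (\ref{om}), a turn around a $(\nu+1)$-cycle includes turns around all the $\nu$-cycles which meet it. So by ({\bf a}) a turn around a $(\nu+3)$-cycle includes turns around all $(\nu+1)$-cycles and all $\nu$-cycles. Therefore it climbs every tower over $S_\nu$. Every return path of $S_{\nu+5}$ contains such a turn. The heights of the towers over $S_\nu$ tend to infinity, so their widths tend to zero. Hence every orbit visits a given interval with uniformly bounded gaps. Cylinders of admissible words are intervals of positive length, so we get minimality and the second assertion.

If the cylinders containing some point did not shrink to it, there would be an open interval whose forward images never contain an endpoint of a floor. This is impossible, since backward orbits are dense. This proves the third assertion.

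Finally, fix a word $w$ and let $f_{\nu,i}$ be its frequency in $u_{\nu,i}$. By ({\bf A}),
$$
f_{\nu+1,j}=\sum_{i\in\mathcal N_\nu(j)}c_{\nu,j,i}\,f_{\nu,i}+O_w\!\left(\frac{H_\nu}{L_\nu}\right),\qquad c_{\nu,j,i}\ge\frac1{2m},\quad\sum_ic_{\nu,j,i}=1.
$$
Any two of the sets $\mathcal N_\nu(j)$ intersect, so the averaging multiplies $\max_if_{\nu,i}-\min_if_{\nu,i}$ by at most $1-\frac1{2m}$. The errors are summable. Hence all the $f_{\nu,i}$ tend to one limit. By ({\bf B}) this limit is the frequency of $w$ in every itinerary, uniformly. So all invariant probability measures agree on cylinders, and therefore coincide.$\Box$

\sect{9. Proof of Theorem 1: absence of $(k+1)$-mixing.}

Fix $\nu\ge1$ and put
$$
G_t=\prod_{i\equiv t\!\!\!\pmod{k-1}}h_{\nu,i},\qquad p_0=0,\qquad p_t=G_1+...+G_t\qquad(1\le t\le k).
$$
Each product has $K-1$ factors, so $p_k\le kH_\nu^{K-1}<L_\nu$. We claim that in every itinerary two consecutive positions among $p_0,...,p_k$ carry the same letter.

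These positions meet at most two of the pieces from ({\bf B}). Suppose that $p_0,...,p_{s}$ lie in a piece with index $i$ and the remaining ones, if any, lie in the next piece, with index $i'$. Take $t\in\{1,...,k-1\}$ with $t\equiv i\pmod{k-1}$. Then
$$
h_{\nu,i}\mid G_t\qquad\text{and}\qquad h_{\nu,i'}\mid G_{t+1}.
$$
If $t\le s$, the positions $p_{t-1}$ and $p_t$ lie in the first piece and carry the same letter. If $t>s$, the positions $p_t$ and $p_{t+1}$ lie in the second piece and carry the same letter. The claim is proved.

Let $U_0,U_1,...,U_k$ be alternately the interiors of two different floors. By the claim,
$$
T^{-p_0}U_0\cap T^{-p_1}U_1\cap...\cap T^{-p_k}U_k=\varnothing.
$$
All the $G_t$ tend to infinity with $\nu$, so $T$ is not topologically $(k+1)$-mixing.

\sect{10. Proof of Theorem 1: $k$-mixing.}

Fix admissible words $w_1,...,w_k$. Let $\mathcal P(\nu,s,N)$ denote the following statement.

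\vskip+0.2cm
\noindent
{\it For every index $i$, every set $A\subset\{1,...,k\}$ with at most $s$ elements and all integers $p_t$ $(t\in A)$ with $\|p_t-p_{t'}\|_{h_{\nu,i}}\ge N$ for $t\neq t'$, there exists $z\in\mathbb Z$ such that for each $t\in A$ the word $w_t$ occurs in $u_{\nu,i}$ at the position $p_t+z$.}

\stat{Lemma 5.}{Let $\nu\ge1$, $1\le s\le k$ and $1\le N\le H_\nu^\theta$. Suppose that the lengths of the words $w_t$ do not exceed $H_\nu$ and that $\mathcal P(\nu,s,N)$ holds. Then

{\rm({\bf I})} $\mathcal P(\nu+1,s,N)$ holds;

{\rm({\bf II})} if $s<k$, then $\mathcal P(\nu+1,s+1,H_\nu^{k+1})$ holds.}

Proof. We prove both assertions together. Write $H=H_\nu$, $L=H^K$, $M=2H^k$. Fix $j$ and put $u=u_{\nu+1,j}$, $h=h_{\nu+1,j}$. By ({\bf A}) the positions of $u$ are divided into intervals $J_q=[\beta_q,\beta_{q+1})$, $q\in\mathbb Z$, with $\beta_{q+m}=\beta_q+h$. On $J_q$ the word $u$ is a factor of $u_{\nu,i(q)}$, and $i(q)=i(q')$ only when $q\equiv q'\pmod m$. Moreover
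\begin{equation}\label{be}
lL\le\beta_{q+l}-\beta_q\le lL+\frac L{4k}\qquad(0\le l\le m).
\end{equation}

We are given $\sigma\le k$ points $p_t$, which matter only modulo $h$ and up to a common translation. One of the gaps between them on the circle $\mathbb Z/h\mathbb Z$ is at least $h/k\ge3L$. So after renumbering we may suppose that
$$
0=p_1<p_2<...<p_\sigma\le h-3L.
$$
All the differences are at least $N$, and in ({\bf II}) they are greater than $M$.

We call a shift $z$ {\it safe} if each segment $[p_t+z,p_t+z+M]$ lies in a single interval $J_q$. A safe shift divides the points $p_t$ into {\it groups}, according to the intervals into which they fall.

\vskip+0.2cm
{\it Step 1.} We construct safe shifts $z_0,...,z_{m-1}$ which all give the same groups. There are three cases.

\vskip+0.2cm
1) Suppose that $p_\sigma\ge L/2$. For an integer $y\in[L/2,L)$ write $p_t+y=l_tL+\rho_t$ with $0\le\rho_t<L$. We choose $y$ so that
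$$
\frac L{4k}\le\rho_t<L-M\qquad\text{for all }t.
$$
This is possible, because these conditions exclude at most $L/4+k(M+1)$ values. We have $p_t+y<h-2L<mL$, so $0\le l_t<m$. Put $z_q=\beta_q+y$. By (\ref{be}) this shift is safe and $p_t+z_q\in J_{q+l_t}$. Since $l_1=0$ and $l_\sigma\ge1$, there are at least two groups.

\vskip+0.2cm
2) Suppose that $p_\sigma<L/2$, $\sigma\ge2$ and $p_2>M$. Put $z_q=\beta_q-p_2$. This shift is safe. It sends $p_1$ to $J_{q-1}$ and all the other points to $J_q$. So there are two groups.

\vskip+0.2cm
3) Suppose that $p_\sigma<L/2$ and either $\sigma=1$ or $p_2\le M$. Put $z_q=\beta_q$. This shift is safe and sends all the points to $J_q$. In ({\bf II}) this case occurs only for $\sigma=1$.

\vskip+0.2cm
In all the cases every group has at most $s$ points and has diameter less than $L$. For each $q$ different groups fall into intervals with different indices $i$. When $q$ runs from $0$ to $m-1$, every group meets every index $i\in\mathcal N_\nu(j)$ exactly once.

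\vskip+0.2cm
{\it Step 2.} We call $q$ {\it bad} if the shift $z_q$ sends some group $X$ to an interval with an index $i$ such that $X$ is $H$-resonant with $h_{\nu,i}$. Let us show that some $q$ is not bad.

In the cases 1) and 2) the groups contain altogether at most $k-2$ differences between consecutive points, each less than $H^K$. In the case 3) there may be one more difference, and it is at most $M\le H^{k+1}$. So we can assign to the groups integers $a_X\ge0$ with
$$
D(X)\le H^{a_X},\qquad\sum_Xa_X\le a^*=(k-2)K+k+1.
$$
Note that $a^*\le(k-1)(K-k-2)$. By property ({\bf ii}) from Lemma 1, the number of bad $q$ is at most
$$
\frac{a^*K}{K-k-2}+k^2\le a^*+(k-1)(k+2)+k^2=(k-2)K+2k^2+2k-1.
$$
This is less than $m=(k-2)K+4k^2-2k+2$.

\vskip+0.2cm
{\it Step 3.} Fix a value of $q$ which is not bad. Let $X$ be a group and let $i$ be the index of its interval. For distinct $x,x'\in X$ we have $\|x-x'\|_{h_{\nu,i}}\ge N$. Indeed, otherwise $h_{\nu,i}$ divides $x-x'-c$ for some $c$ with $|c|<N\le H^\theta$. This number is not zero, as $|x-x'|\ge N$, so $q$ would be bad.

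Hence $\mathcal P(\nu,s,N)$ applies to $X$. It gives a residue class modulo $h_{\nu,i}$ with the following property: for $z$ in this class and $p_t\in X$, the word $w_t$ occurs at the position $p_t+z$ in the $h_{\nu,i}$-periodic continuation of the corresponding piece of $u$.

There are at most $k$ groups, and their moduli are pairwise coprime and do not exceed $H$. So some $z\in[z_q,z_q+H^k)$ belongs to all these classes. As $z_q$ is safe, the occurrences lie inside the pieces themselves. So they are occurrences in $u$.$\Box$

\vskip+0.3cm
Now we finish the proof of Theorem 1. One turn of $u_{\nu,i}$ is an admissible word, and its length tends to infinity with $\nu$. So by Lemma 4 the statement $\mathcal P(\nu_0,1,1)$ holds for some $\nu_0\ge1$ such that $H_{\nu_0}$ exceeds the lengths of all the $w_t$. Since $H_\nu^{k+1}\le H_{\nu+1}^\theta$, we may apply ({\bf II}) $k-1$ times. We obtain
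$$
\mathcal P(\nu_0+k-1,\,k,\,N)\qquad\text{with}\qquad N=H_{\nu_0+k-2}^{k+1}.
$$
Then ({\bf I}) gives $\mathcal P(\nu,k,N)$ with the same $N$ for all larger $\nu$.

Let $p_1<...<p_k$ be integers with $p_{t+1}-p_t\ge N$. Take $\nu$ so large that $h_{\nu,i}$ exceeds $p_k-p_1+N+H_{\nu_0}$. By $\mathcal P(\nu,k,N)$ the words $w_t$ occur in $u_{\nu,i}$ at positions $p_t+z$. These occurrences lie in one factor of length at most $h_{\nu,i}$. Such a factor is admissible, by (\ref{om}) and $n_{\nu,i}\ge2$. So there is a point whose image under $T^{p_t}$ lies in the cylinder of $w_t$ for every $t$. By Lemma 4 every non-empty open set contains a cylinder, and hence $T$ is topologically $k$-mixing. Theorem 1 is proved.$\Box$

\vskip+0.3cm
For Corollary 1 we take the closure of the set of itineraries. Its complexity is linear, because the cylinders of length $n$ are cut out by $O(n)$ preimages of the endpoints of the floors. Lemma 4 and the arguments of Sections 9 and 10 give the remaining properties.

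\sect{11. Proof of Theorem 2.}

We use the following classical facts, due to Rauzy \cite{Ra}, Masur \cite{Ma} and Veech \cite{Ve} (see also the survey \cite{Vi}). We call the orders of the symbols before and after the exchange the {\it top} and the {\it bottom} order. Let $\tau\in\mathbb R^d$ be a vector whose proper partial sums are positive in the top order and negative in the bottom order.

\vskip+0.2cm
\noindent
$\bullet$ The triple $(\pi,\lambda,\tau)$ defines a translation surface $\mathcal X$ with a finite set $\Sigma$ of marked points. The map $T$ is the first return map of the upward flow $\varphi$ to a horizontal segment $[0,1)$. The $d$ return trajectories, closed up along the segment, form a basis of $H_1(\mathcal X\setminus\Sigma,\mathbb Z)$.

\vskip+0.2cm
\noindent
$\bullet$ Form two broken lines from the vectors $\zeta_\alpha=(\lambda_\alpha,\tau_\alpha)$ taken in the top and in the bottom order. If they bound a simple polygon, then $\mathcal X$ is obtained by gluing the corresponding sides, and $\Sigma$ comes from the vertices.

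\vskip+0.2cm
\noindent
$\bullet$ For almost every $(\lambda,\tau)$ the Rauzy--Veech induction produces infinitely many triples $(\pi',\lambda',\tau')$ which define the same $\mathcal X$ and $\Sigma$, and $\lambda'\to0$. Up to separate scalings of $\lambda'$ and $\tau'$, the induction is conservative and ergodic on each Rauzy class, for a measure equivalent to the Lebesgue one.

\vskip+0.2cm
\noindent
$\bullet$ Every Rauzy class contains a permutation $\pi'$ in which some symbol $Z$ is last in the top order and first in the bottom order.
\vskip+0.2cm

So for almost every $\lambda$ and a suitable $\tau$ the induction arrives infinitely often at this $\pi'$ with
\begin{equation}\label{cyl}
\tau'_\alpha>0\ \ (\alpha\ne Z),\qquad\tau_Z'<-h,\qquad\lambda_Z'>3\delta,
\end{equation}
where $(\delta,h)=\sum_{\alpha\ne Z}\zeta'_\alpha$. Consider one of these moments.

The polygon is simple. It is bounded by two sides equal to $\zeta_Z'$ and by two increasing broken lines, each with total vector $(\delta,h)$. Its translates by the multiples of $(\delta,h)$ fill a strip between two infinite increasing broken lines. This strip meets every horizontal line in an interval. Its interior, taken modulo $(\delta,h)$, is an open cylinder $\mathcal C\subset\mathcal X\setminus\Sigma$, and $\mathcal X\setminus\mathcal C$ consists of finitely many segments which are neither horizontal nor vertical.

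The function $s_1/\delta-s_2/h$ of the point $(s_1,s_2)$ is less than 1 on the left boundary of the strip, and by (\ref{cyl}) it is greater than 3 on the right boundary. So a vertical trajectory needs time greater than $2h$ to cross $\mathcal C$. Therefore for all but finitely many $y\in(\delta,1-\delta)$ at least one of the two arcs $\varphi_{[0,h]}y$ and $\varphi_{[-h,0]}y$ lies in $\mathcal C$.

Suppose that the first arc does, and lift $y$ to a point $\tilde y$ of the strip. Then $\tilde y+(0,h)$ lies in the strip. Hence so do $\tilde y-(\delta,0)$ and the horizontal segment which joins it to $\tilde y$. This means that $\varphi_hy=y-\delta$, and so $T^ny=y-\delta$ for some $n\ge1$. The arc and the segment form a loop which is homotopic in $\mathcal C$ to the core of $\mathcal C$. The number $n$ is the sum of the coordinates of this loop in the basis of $H_1(\mathcal X\setminus\Sigma,\mathbb Z)$ described above, so it does not depend on $y$. If the second arc lies in $\mathcal C$, we get in the same way $T^{-n}y=y+\delta$, with the same $n$. The finitely many exceptional $y$ are covered by right continuity.

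Along our sequence of moments $\delta\to0$. Then $n\to\infty$, because for bounded $n$ the differences $T^ny-y$ take finitely many values. Thus for almost every $\lambda$ and every $\varepsilon>0$ there exists $n>1/\varepsilon$ such that
\begin{equation}\label{fin}
\min\left(|T^ny-y|,\,|T^{-n}y-y|\right)<\varepsilon\qquad\text{for all }y\in[\varepsilon,1-\varepsilon].
\end{equation}

If the coordinates of $\lambda$ are rationally independent, a small change of $\lambda$ does not change the set of itineraries of length $2n+1$. The corresponding intervals and translations vary continuously. So (\ref{fin}) with $2\varepsilon$ in place of $\varepsilon$ holds in a neighbourhood of $\lambda$. Hence the set of those $\lambda$ for which every $\varepsilon>0$ admits such an $n$ is also residual.

Finally, let $\varepsilon$ be less than the distance from $U'$ to $U\cup\{0,1\}$. By (\ref{fin}) no point $y\in U'$ has both $T^{-n}y$ and $T^ny$ in $U$. This gives $U\cap T^{-n}U'\cap T^{-2n}U=\varnothing$, and Theorem 2 is proved.$\Box$

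\end{document}
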